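\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{\indent Theorem}[section]
\newtheorem{Prop}[Thm]{\indent Proposition}
\newtheorem{Lem}[Thm]{\indent Lemma}
\newtheorem{Cor}[Thm]{\indent Corollary}
\newtheorem{Def}[Thm]{\indent Definition}
\newtheorem{Ex}[Thm]{\indent Example}
\newtheorem{Rem}[Thm]{\indent Remark}
\newenvironment{Proof}{{\it Proof.}\quad}{\hfill{\bf q.e.d.}\par\medskip}

\newcommand{\BA}{\mathbb{A}} \newcommand{\BC}{\mathbb{C}}
\newcommand{\BE}{\mathbb{E}} \newcommand{\BG}{\mathbb{G}}
\newcommand{\BQ}{\mathbb{Q}} \newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\FS}{\mathfrak{S}} \newcommand{\FU}{\mathfrak{U}}
\newcommand{\FX}{\mathfrak{X}} \newcommand{\Fs}{\mathfrak{s}}
\newcommand{\CF}{\mathcal{F}} \newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}} \newcommand{\CI}{\mathcal{I}}
\newcommand{\CK}{\mathcal{K}} \newcommand{\CL}{\mathcal{L}}
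\newcommand{\CM}{\mathcal{M}} \newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}} \newcommand{\CR}{\mathcal{R}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\la}{\langle} \newcommand{\ra}{\rangle}
\newcommand{\into}{\hookrightarrow}
\DeclareMathOperator{\Rep}{\mathbf{Rep}} \DeclareMathOperator{\Sh}{\mathbf{Sh}}
\DeclareMathOperator{\Res}{Res} \DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom} \DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie} \DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rat}{rat} \DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec} \DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Mixed sheaves on Shimura varieties: intermediate extensions and
weight filtrations in arbitrary toroidal compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\footnotesize Math.\ Subj.\ Class.\ numbers:
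14G35 (14D07, 14F20, 14M25, 32S60).}

\setcounter{section}{-1}
\section{Introduction}

Let $j : M \into M(\FS)$ be a \emph{toroidal compactification} of a
\emph{mixed Shimura variety} $M$ with group $P$, as constructed in \cite{P1}.
A boundary stratum
\[
i : Z \into M(\FS)
\]
is given by a rational polyhedral cone $\sigma$. The cone spans a normal vector
subgroup $\la\sigma\ra$ of a subgroup $P_1$ of $P$, and $Z$ is a Shimura variety
with group $P_1/\la\sigma\ra$. On each Shimura variety, the \emph{canonical
construction} $\mu$ turns representations of the group into Hodge theoretic or
$\ell$-adic sheaves. Wildeshaus proved (\cite{W}~Thm.~2.8, 3.9) that
\[
i^* j_* \circ \mu \;\cong\; \mu \circ R\Gamma(\la\sigma\ra,\,\cdot\,) \circ \Res^P_{P_1} \;,
\]
provided that $\sigma$ is \emph{smooth}.

Naturally occurring cones need not even be simplicial; the perfect cone
decomposition for Siegel varieties of genus at least four is an example.
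Moreover, the formula describes neither the intersection complex
$j_{!*}\mu(V)$ nor the weight filtration of the perverse sheaf $j_*\mu(V)$.
We determine all of these, for every cone and in both settings.

\begin{itemize}
\item[(A)] The formula holds for arbitrary $\sigma$. More generally, $j_*$ may be
replaced by any functor built from direct and inverse images for unions of
strata and from truncations for arbitrary perversities. Group cohomology is then
replaced by the corresponding functor on diagrams of representations
(Theorem~\ref{3.2}).

\item[(B)] We have $\CH^q i^* j_{!*}\mu(V) \cong \mu(H^q I^\bullet(V))$ for a finite
complex $I^\bullet(V)$ of representations of $P_1$ with terms
\[
I^q(V) = \bigoplus_{\rho \le \sigma,\ \dim\rho + 2k = q}
\bigl( N_\rho V \otimes \chi^{-k} \bigr)^{\oplus g_k(\sigma/\rho)}
\]
(Theorem~\ref{3.3}). Here $\chi$ is the character by which $P_1$ acts on
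$\la\sigma\ra$, and the $g_k$ are the toric $g$-numbers. If the face $\rho$ is
simplicial, then $N_\rho V$ is the image of the product of the logarithms of
monodromy belonging to its rays. In general it is the image of a square matrix of
polynomials in these logarithms, which is read off from the \emph{dual} cone.

\item[(C)] For every $V$ and $n$, there is a formula of the same kind for
$i^* W_n j_*\mu(V)$ (Theorem~\ref{4.4}). It yields the decomposition of
$\Gr^W_n j_*\mu(V)$, on the whole of $M(\FS)$, into intersection complexes of
explicit representations (Corollary~\ref{4.5}).
\end{itemize}

Condition $(\cong)$ of \cite{W} is not needed either. We do keep neatness of the
level and condition $(+)$, which guarantee that the $\mu(V)$ are local systems.

Later work on the formula has mainly concerned the \emph{Baily--Borel
compactification}. Pink's $\ell$-adic theorem \cite{P2} for that compactification
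was carried over to Hodge modules by Burgos and Wildeshaus \cite{BW}, and to
integral models by Lan and Stroh \cite{LS}. For $j_*$ alone, the $\ell$-adic case
of (A) is within reach of Pink's method. For divisors with normal crossings,
the complex in (B) is that of Cattani--Kaplan--Schmid \cite{CKS} and
Kashiwara--Kawai \cite{KK}, and the weight filtration of the direct image was
described by Kashiwara \cite{Ka}. For the constant sheaf on an affine toric
variety, its graded pieces were determined by Reichelt and Walther \cite{RW},
already in terms of dual cones. We know of no earlier formula of type (B) or (C)
that allows both singular cones and non-trivial unipotent monodromy.

The plan of reducing to a torus embedding by specialization, and all the input
from the theory of Shimura varieties, are taken from \cite{W} and \cite{P1}.
The idea that unipotent perverse sheaves on a toric variety are governed by pure
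sheaves on the dual fan is due to Braden and Lunts \cite{BrL}. Section~2 proves
a $P_1$-equivariant form of the part of their Koszul duality that we need, and
draws the stalk formula from it. In Section~4 we use the description of weights
by Jantzen filtrations, due to Beilinson and Bernstein \cite{BB}.

\medskip{\bf Notations and Conventions:}\quad
The terminology for Shimura varieties is that of \cite{P1}. We treat two settings
at once. In the \emph{Hodge setting}, varieties are complex, $F$ is a subfield of
$\BR$, and $D(X)$ is the bounded derived category of mixed Hodge $F$-modules
\cite{Sa}. In the \emph{$\ell$-adic setting}, varieties are defined over the
reflex field $E$, the field $F$ is finite over $\BQ_\ell$, and $D(X) = D^b_c(X,F)$.
In both, there is a conservative functor $\rat$ to $D^b_c(X(\BC),F)$, which
commutes with direct images, inverse images and nearby cycles.

We write $\Sh(X)$ and $\CH^q$ for the heart and the cohomology functors of the
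$t$-structure that corresponds under $\rat$ to the ordinary one (\cite{Sa}~4.6).
We place $\mu(V)$ in $\Sh(M)$, so the shift in \cite{W}~2.8 does not appear.
Accordingly, ``perverse'' means perverse after a shift by the dimension of the
ambient variety. Direct images are derived.

These categories and functors come from stable $\infty$-categories and exact
functors between them (see \cite{Tu} for Hodge modules). We may therefore use the
\emph{extension principle} (\cite{BCKW}~7.4): an exact functor from an abelian
category $\mathcal{A}$ to $\Sh(X)$ extends to $D^b(\mathcal{A}) \to D(X)$, and an
isomorphism between the restrictions to $\mathcal{A}$ of two enhanced exact
functors extends to $D^b(\mathcal{A})$.

\section{Specialization along strata in toroidal compactifications}

If $\sigma$ is singular, the normal cone of the stratum is in general not the
torus embedding attached to $\sigma$. We therefore replace Verdier's
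specialization functor by a weighted variant. We show that it commutes with all
operations (\ref{1.5}), and that it transforms the canonical construction for $P$
into that for $P_1$ (\ref{1.6}).\\

Fix mixed Shimura data $(P,\FX)$ satisfying
\begin{itemize}
\item[$(+)$] The connected center of the maximal reductive quotient of $P$ is
isogenous to the product of a $\BQ$-split torus and a torus that is compact over
$\BR$.
\end{itemize}
Fix a neat open compact subgroup $K \le P(\BA_f)$, and a $K$-admissible partial
cone decomposition $\FS$ for which $M(\FS) = M^K(P,\FX,\FS)$ is an algebraic
variety. Let $(P_1,\FX_1)$ be a rational boundary component, and let
$\sigma \times \{p\} \in \FS$ be such that $\sigma$ lies in $C^*(\FX^0,P_1)$ and meets
the open cone $C(\FX^0,P_1)$. The relative interior of $\sigma$ then lies in
$C(\FX^0,P_1)$. Put $c = \dim\sigma$ and $K_1 = P_1(\BA_f) \cap pKp^{-1}$, and
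assume $c>0$.

Let $Z$ be the stratum of $\sigma \times \{p\}$, and put
$X = M(\FS) - (\overline{Z} - Z)$. This is an open union of strata, in which $Z$
is closed. All functors considered below commute with restriction to $X$, so we
regard $i$ and $j$ as maps to $X$.

Each face $\tau \le \sigma$ spans a subgroup $\la\tau\ra$ of the weight $-2$ part
$U_1$ of $P_1$. The group $P_1$ acts on $U_1$ through a character $\chi$
(\cite{P1}~Prop.~2.14), so $\la\tau\ra$ is normal. Write $S = \la\sigma\ra$ and
$\Fs = \Lie S$. Having chosen $\sqrt{-1}$, we view $\sigma$ as a cone in $\Fs_\BR$.
We write $\Res$ for $\Res^P_{P_1}$, and omit it when no confusion can arise.

The following facts are \cite{W}~1.3, 1.6, 1.9, 1.11, 1.13 and 1.16~(i), together
with \cite{P1}~4.12, 6.10 and 7.1--7.3. None of them requires $\sigma$ to be smooth.

\begin{Prop}\label{1.1}
(a) $Z$ is a Shimura variety for the data $(P_1/S,\FX_{1,[\sigma]})$.\\
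(b) $Y_0 = M^{K_1}(P_1,\FX_1)$ is a torsor over $Z$ under a torus $T$, and
$Y = M^{K_1}(\FS_{1,[\sigma]})$ is the associated bundle of affine toric varieties
for the cone $\sigma$. Its strata $Y_\tau$, $\tau \le \sigma$, are Shimura varieties
with groups $P_1/\la\tau\ra$, and $Y_\sigma = Z$.\\
(c) There are an open neighbourhood $\FU$ of $Z(\BC)$ in $Y(\BC)$ and a locally
biholomorphic map $f : \FU \to X(\BC)$, which is the identity on $Z(\BC)$ and sends
$\FU \cap Y_\tau$ to the stratum of $\tau \times \{p\}$. On $\FU \cap Y_0$, it is given by
$[(x,p_1)] \mapsto [(x,p_1p)]$. It induces an isomorphism of the formal completions
of $Y$ and $X$ along $Z$, which is algebraic and defined over $E$.\\
(d) In the Hodge setting, let $V \in \Rep_F P$. On $\FU \cap Y_0$, the variations
$f^*\mu(V)$ and $\mu(\Res V)$ have the same local system and the same Hodge
filtration. For rational $N$ in the relative interior of $\pm\sigma$, the weight
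filtration of $\Res V$ is the monodromy filtration of $N$ relative to the weight
filtration of $V$.
\end{Prop}

Part (b) is stated under condition $(\cong)$ of \cite{W}, which says that the
finite covering $\FX_{1,[\sigma]} \to \FX_1/S$ is an isomorphism. It holds for all
proper boundary components. If it fails, we replace $\FX_1$ by its pullback to
$\FX_{1,[\sigma]}$. Geometrically, we pull the relative torus embedding back along
the finite \'etale map from $Z$ to its base, and retain the strata whose closure
contains the tautological section. The new $Y$ is \'etale over the old one and
contains the same $Z$, so (a)--(d) hold for it. In all cases $T$ is split:
monodromy acts on its cocharacters by scalars, and it preserves $\sigma$.

Let $D_\FS(X) \subset D(X)$ and $D_\FS(Y) \subset D(Y)$ consist of the objects whose
underlying cohomology sheaves are locally constant on the strata. Both
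stratifications are locally products along the strata. Hence these categories
are stable under the functors in the next definition. Any integer valued function
$\bp$ on the set of strata defines a $t$-structure on them by gluing
(\cite{BBD}~1.4.10). The perverse one belongs to $\bp = \mathrm{codim}$.

\begin{Def}\label{1.2}
An \emph{operation} is a finite composition of functors of the form
\[
u_!u^* ,\quad u_*u^* ,\quad v_*v^* ,\quad v_*v^! ,\quad
{}^\bp\tau_{\le n} ,\quad {}^\bp\tau_{\ge n} .
\]
Here $u$ is the inclusion of an open union of strata, and $v$ that of its
complement. The data $u$, $\bp$ and $n$ may vary from factor to factor.
\end{Def}

For example, $j_*$ is obtained from $j_!$ by an operation. So is the intermediate
extension from any stratum: it is ${}^\bp\tau_{\le 0}$ of the direct image, with
$\bp = \mathrm{codim}$ on that stratum and $\bp = \mathrm{codim} - 1$ on the rest of
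its closure (\cite{BBD}~1.4.23). Open sets and functions $\bp$ can be pulled back
along the map from faces of $\sigma$ to strata of $X$. An operation $\Omega$ on $X$
thus defines one on $Y$, which we denote by the same letter.

\begin{Lem}\label{1.3}
An exact functor that respects the essential images of $u_!$, $v_*$ and $u_*$
commutes with the first four functors of \ref{1.2}. If it is $t$-exact for $\bp$,
then it commutes with the last two.
\end{Lem}

\begin{Proof}
Each of the six functors is an outer term of a triangle
$\CF' \to \CF \to \CF''$, with $\CF'$ and $\CF''$ in two prescribed subcategories for
which $\Hom(\CF',\CF'') = \Hom(\CF',\CF''[-1]) = 0$. Such a triangle is unique and
functorial (\cite{BBD}~1.1.9), and our functor respects the subcategories.
\end{Proof}

Let $\lambda : \BG_m \to T$ be the sum of the primitive generators of the rays of
$\sigma$. It defines a grading $\CO_Y = \bigoplus_{d \ge 0} \CO_d$ with $\CO_0 = \CO_Z$.
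For $n \ge 1$, the ideal $\CI'_n = \bigoplus_{d \ge n} \CO_d$ defines a subscheme
supported on $Z$. By \ref{1.1}~(c), it corresponds to a coherent ideal
$\CI_n \subset \CO_X$. Put $\CI_n = \CO_X$ for $n \le 0$, and
\[
\tilde X = \Spec_X \bigoplus_{n \in \BZ} \CI_n \, t^{-n} .
\]
If $\CO_Y$ is generated in degrees $\le d$, then
$\CI'_n = \sum_{k=1}^d \CI'_k \CI'_{n-k}$ for $n > d$. The same relations hold for the
$\CI_n$, so $\tilde X$ is of finite type. Its open subset $t \ne 0$ is
$X \times \BG_m$, and its fibre $t = 0$ is $\Spec \bigoplus \CI_n/\CI_{n+1} = Y$. Define
\[
\Sp = \psi_t \circ \mathrm{pr}^* : D(X) \longrightarrow D(Y) ,
\]
where $\mathrm{pr} : X \times \BG_m \to X$ is the projection, and $\psi_t$ is the
unshifted nearby cycle functor. In the Hodge setting, $\Sp$ is derived from an
exact functor on Hodge modules. In the $\ell$-adic setting, we form $\psi_t$ with
the covering $\Spec E[t^{\pm 1/n} ; n \ge 1]$ of $\BG_m$, so that it is defined
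over $E$.

The same construction, applied to $Y$, gives $\tilde Y = Y \times \BA^1$ with
structure map $(y,t) \mapsto \lambda(t)y$. Hence $f$ lifts to a locally
biholomorphic map
\[
\tilde f : \{ (y,t) \mid \lambda(t)y \in \FU \} \longrightarrow \tilde X(\BC) .
\]
It is the identity for $t = 0$, and sends $(y,t)$ to $(f(\lambda(t)y),t)$ for
$t \ne 0$. Its source contains $Y(\BC) \times \{0\}$, because $\lambda$ contracts $Y$
onto $Z$.

\begin{Prop}\label{1.4}
Let $B \subset Y(\BC)$ be open and relatively compact. For small $t_0 > 0$, put
$\gamma = f \circ \lambda(t_0) : B \to X(\BC)$. Then
$(\rat \Sp \CF)|_B \cong \gamma^* \rat \CF$, functorially in $\CF \in D_\FS(X)$.
\end{Prop}

\begin{Proof}
Choose $\epsilon > t_0$ with $\lambda(t)B \subset \FU$ for $|t| < \epsilon$. Let
$\mathfrak{H}$ be the universal covering of the punctured disc of radius $\epsilon$.
Pull $\rat\CF$ back to a complex $\CG$ on $B \times \mathfrak{H}$ along
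$(y,t) \mapsto f(\lambda(t)y)$. This map sends each $\{y\} \times \mathfrak{H}$ into one
stratum, so the cohomology of $\CG$ is locally constant there. As $\mathfrak{H}$ is
contractible, $\CG$ is the pullback of its restriction $\gamma^*\rat\CF$ to
$B \times \{t_0\}$ (\cite{KS}~Prop.~2.7.8). Nearby cycles may be computed after
pullback by $\tilde f$, and they are therefore equal to this restriction.
\end{Proof}

\begin{Cor}\label{1.5}
$\Sp$ maps $D_\FS(X)$ to $D_\FS(Y)$ and commutes with all operations.
On $D_\FS(X)$, we have $(\Sp \CF)|_Z \cong i^*\CF$.
\end{Cor}

\begin{Proof}
The hypotheses of \ref{1.3} are vanishing conditions for stalks and costalks.
They can be tested locally after applying $\rat$, and $\gamma$ is a local
isomorphism of stratified spaces. This proves the first claim. In particular,
$\Sp$ commutes with $i_*i^*$, so for the second claim we may assume $\CF$ to be
supported on $Z$. The closure of $Z \times \BG_m$ in $\tilde X$ is $Z \times \BA^1$, and
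on it $\psi_t \circ \mathrm{pr}^*$ is the identity.
\end{Proof}

Write $j_1 : Y_0 \into Y$ for the open immersion.

\begin{Thm}\label{1.6}
There is an isomorphism
$\Sp \circ j_! \circ \mu \cong j_{1!} \circ \mu \circ \Res$ of functors on
$D^b(\Rep_F P)$.
\end{Thm}

\begin{Proof}
By \ref{1.4} and the extension principle, it suffices to identify
$\Sp j_!\mu(V)$ and $\mu(\Res V)$ on $Y_0$, naturally in $V \in \Rep_F P$. The map
$\tilde f$ shows that $\tilde X^\circ = (M \times \BG_m) \cup Y_0$ is open in $\tilde X$
and smooth over $\BA^1$.

\emph{The Hodge setting.} On $\tilde X^\circ$, the functor $\psi_t$ forms the limit
variation (\cite{Sa}~2.3, 3.27). Put $t = e^{2\pi\sqrt{-1}\,z}$. If $x \in \FX_1$ lies
over $y \in Y_0$, then $\exp(zN)x$ lies over $\lambda(t)y$. Here $N$ is the logarithm
of the monodromy around $t=0$, a rational element of the relative interior of
$\pm\sigma$. By \ref{1.1}~(d), the local system of multivalued flat sections is that
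of $\mu(\Res V)$, and the Hodge filtration at $(y,z)$ is $\exp(zN)F^\bullet_x$.
The limit Hodge filtration is therefore $F^\bullet_x$. The limit weight filtration
is the relative monodromy filtration of $N$, which by \ref{1.1}~(d) is the weight
filtration of $\Res V$.

\emph{The $\ell$-adic setting.} Let $C$ be a finite \'etale covering of
$\tilde X^\circ - Y_0$. By Abhyankar's lemma, it extends to a finite \'etale covering
of $\tilde X^\circ[t^{1/n}]$ for sufficiently divisible $n$, and $\psi_t C$ is the
fibre of this extension over $Y_0$. Over a small affine open $\Spec R \subset Y_0$, it
depends only on the pullback of $C$ to the punctured $t$-adic completion of
$\tilde X^\circ$, and it does so compatibly with localization of $R$. The $t$-adic
completions of $\tilde X$ and $\tilde Y$ agree, since they involve only the quotients
$\CI_n/\CI_{n+m}$. The punctured completion is thus $\Spec R((t))$.

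Let $K' \le K$ be open and normal, and mark the objects of level $K'$ by a prime.
The maps $X' \to X$ and $Y' \to Y$ are finite. By the formula for $f$, the formal
isomorphisms \ref{1.1}~(c) at the two levels are compatible, and equivariant for
$K_1/K'_1 \to K/K'$, $k \mapsto p^{-1}kp$. We obtain an equivariant morphism between
the pullbacks of $Y'$ and $X'$ to $\Spec R[[t]]$, because finite $R[[t]]$-algebras
are complete. After inverting $t$, it is a morphism of torsors. Hence the
$K/K'$-torsor $\psi_t \mathrm{pr}^* M'$ is induced from the $K_1/K'_1$-torsor
$\psi_t a^* Y'_0$, where $a(y,t) = \lambda(t)y$.

After adjoining $t^{1/n}$, the covering $a^*Y'_0$ of $Y_0 \times \BG_m$ becomes trivial
on the geometric fibres over $Y_0$. It is then the pullback of its restriction to
$t^{1/n} = 1$. So $\psi_t a^*Y'_0 = Y'_0$. These identifications are compatible with
change of $n$ and $K'$. They give $\Sp j_!\mu(V)|_{Y_0} \cong \mu(V)$, where $P_1$ acts
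on $V$ through conjugation by $p_\ell^{-1}$. The action of $p_\ell$ identifies this
representation with $\Res V$.
\end{Proof}

\section{Representations indexed by the faces of a cone}

This section is purely algebraic. We define a category that carries the
operations of Section~1 (\ref{2.2}). Sheaves on the dual fan give exact functors
on its perverse objects (\ref{2.5}), and these lead to a formula for the stalks
(\ref{2.6}).\\

Let $G$ be $P_1$ or $S$, and put $G_\tau = G/\la\tau\ra$. Let $A = \Sym \Fs$ and
$A_\tau = \Sym(\Fs/\Lie\la\tau\ra)$, graded with $\Fs$ in degree one. A representation
of $G_\tau$ is in particular an $A_\tau$-module. In this section, representations
are rational, with coefficients in $F$, but may have infinite dimension.

Let $\hat\CR(G)$ be the category of systems $\BE = (\BE_\tau)_{\tau \le \sigma}$ of
representations $\BE_\tau$ of $G_\tau$, with transitive $G$-equivariant maps
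$\BE_\rho \to \BE_\tau$ for $\tau \le \rho$. Let $\CR(G)$ consist of the finite
dimensional systems. Every object is the union of its subobjects in $\CR(G)$.
Therefore $D^b(\CR(G))$ is the full subcategory of $D^b(\hat\CR(G))$ of complexes
with finite dimensional cohomology.

For a representation $V$ of $G_\tau$, let $e_{\tau!}V$ be $V$ at $\tau$ and zero
elsewhere. Let $e_{\tau*}V$ be $V^{\la\rho\ra}$ at the faces $\rho \ge \tau$, and zero
elsewhere. The functor $e_{\tau*}$ is right adjoint to the exact \emph{stalk}
functor $\BE \mapsto \BE_\tau$.

\begin{Lem}\label{2.1}
An injective representation of $G_\tau$ is injective for
$\la\rho\ra/\la\tau\ra$, $\rho \ge \tau$, and is an injective module over
$A_\tau \otimes F$. Consequently,
\[
(Re_{\tau*}V)_\rho = R\Gamma(\la\rho\ra/\la\tau\ra, V) \qquad (\rho \ge \tau) ,
\]
and $Re_{\tau*}$ preserves boundedness and finite dimensionality of cohomology.
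\end{Lem}

\begin{Proof}
An injective is a summand of a sum of copies of the coordinate ring $F[G_\tau]$.
The map $G_\tau \to G_\rho$ is a torsor under a vector group over an affine base,
hence trivial. So $F[G_\tau]$ is a sum of copies of $F[\la\rho\ra/\la\tau\ra]$. For
$\rho = \sigma$, the latter is the graded dual of the noetherian ring
$A_\tau \otimes F$, which is an injective module. Finally, the cohomology of a
vector group is computed by a Koszul complex.
\end{Proof}

The subfans $U$ of $\sigma$ play the role of open sets. In $D^b(\hat\CR(G))$, let
$D_!(U)$ consist of the complexes that are acyclic outside $U$, and $D_0(U)$ of
those that are acyclic on $U$. Let $D_*(U)$ be the triangulated subcategory
generated by the $Re_{\tau*}V$ with $\tau \in U$.

\begin{Prop}\label{2.2}
These three categories are the images of $u_!$, $v_*$ and $u_*$ in a gluing
situation (\cite{BBD}~1.4.3). The functor $e_{\tau!}$ has a right adjoint
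$\BE \mapsto \BE^!_\tau$ on derived categories. Every $\BE$ is a successive
extension of the $e_{\tau!}\BE_\tau$, and also of the $Re_{\tau*}\BE^!_\tau$.
All these constructions preserve $D^b(\CR(G))$.
\end{Prop}

\begin{Proof}
Number the faces $\tau_1,\tau_2,\dots$ compatibly with inclusion, beginning with
those of $U$. Put $\BE^1 = \BE$, and let $\BE^{n+1}$ be the fibre of the adjunction
map $\BE^n \to Re_{\tau_n*}\BE^n_{\tau_n}$. Then $\BE^{n+1}$ is acyclic at
$\tau_1,\dots,\tau_n$, and eventually zero. This exhibits $\BE$ as an extension of
an object of $D_*(U)$ by one of $D_0(U)$. It also shows that $D_0(U)$ is generated
by the $Re_{\tau*}V$ with $\tau \notin U$. By adjunction,
\[
\Hom(D_!(U),D_0(U)) = 0 , \qquad \Hom(D_0(U),D_*(U)) = 0 .
\]
The components of $\BE$ at the faces in $U$ form a subcomplex in $D_!(U)$, with
quotient in $D_0(U)$. This gives the gluing situation and, for varying $U$, the
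filtration by the $e_{\tau!}\BE_\tau$. For $\tau = \tau_n$, the orthogonality relations
give
\[
\Hom(e_{\tau!}V,\BE) = \Hom(e_{\tau!}V,\BE^n)
= \Hom(e_{\tau!}V,Re_{\tau*}\BE^n_\tau) = \Hom(V,\BE^n_\tau) .
\]
So $\BE^!_\tau = \BE^n_\tau$.
\end{Proof}

Our categories are thus glued from the derived categories of the groups $G_\tau$,
and all operations act on them. In particular, $\BE$ is \emph{perverse} if for all
$\tau$, the stalk $\BE_\tau$ lies in degrees $\le \dim\tau$ and the costalk $\BE^!_\tau$
lies in degrees $\ge \dim\tau$.\\

We turn to the dual cone. Its face dual to $\tau$ has $A_\tau$ as ring of polynomial
functions. A \emph{dual sheaf} $\CM$ is a system of finitely generated graded
$A_\tau$-modules $\CM_\tau$, with transitive $A$-linear maps $\CM_\tau \to \CM_\rho$ of
degree zero for $\tau \le \rho$. Put
\[
\partial_\tau\CM = \varprojlim_{\rho > \tau} \CM_\rho , \qquad
\CM^!_\tau = \ker(\CM_\tau \to \partial_\tau\CM) .
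\]
Call $\CM$ \emph{free} if each $\CM_\tau$ is free over $A_\tau$. Call it \emph{pure} if
in addition all maps $\CM_\tau \to \partial_\tau\CM$ are surjective.

For $\rho \le \sigma$, the \emph{minimal} pure sheaf $\CL^\rho$ is defined as follows.
It vanishes unless $\tau \le \rho$, and $\CL^\rho_\rho = A_\rho$. For $\tau < \rho$, by
descending induction, $\CL^\rho_\tau$ is a minimal graded free $A_\tau$-module mapping
onto $\partial_\tau\CL^\rho$. Every pure sheaf is a direct sum of degree shifts of
the $\CL^\rho$ (\cite{BBFK}~\S\,2, \cite{BL}~\S\,5).

Orient the faces, and let $[\rho:\tau] = \pm1$ be the incidence number of a facet
$\tau$ of $\rho$. The next lemma is well known from the references just given.

\begin{Lem}\label{2.3}
Let $\CP$ be pure. The cellular complex $K^\bullet_\tau$, with terms
\[
K^n_\tau = \bigoplus_{\rho \ge \tau,\ \dim\rho = \dim\tau + n} \CP_\rho ,
\]
is a resolution of $\CP^!_\tau$, and $\CP^!_\tau$ is free over $A_\tau$.
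\end{Lem}

\begin{Proof}
Choose linear retractions $\CP_\rho \to \CP^!_\rho$. By surjectivity and descending
induction, they give isomorphisms of vector spaces
$\CP_\tau \cong \bigoplus_{\rho \ge \tau} \CP^!_\rho$, under which the structure maps
become projections. So $K^\bullet_\tau$ is the sum, over $\rho \ge \tau$, of $\CP^!_\rho$
tensored with the augmented cochain complex of a cross-section of the cone
$\rho/\tau$. For $\rho > \tau$, that complex is acyclic.

Over $A_\tau$, the module $K^n_\tau$ has projective dimension at most $n$. By exactness
and descending induction, so does its submodule of cocycles. For $n=0$, this says
that the graded module $\CP^!_\tau$ is projective, hence free.
\end{Proof}

Let $\delta$ be the dual sheaf that is $\BQ$ at $\sigma$ and zero elsewhere.

\begin{Lem}\label{2.4}
There is an exact sequence
$0 \to \delta \to \CP^0 \to \dots \to \CP^c \to 0$ with pure $\CP^k$.
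\end{Lem}

\begin{Proof}
Let $\CM$ be free, and zero at the faces of dimension $> d$. We embed it into a pure
sheaf $\CP$ by descending induction. Put $\CP_\tau = \CM_\tau \oplus Q_\tau$, where
$Q_\tau$ is a minimal graded free $A_\tau$-module mapping onto $\partial_\tau\CP$, and
$\CM_\tau$ maps to $\partial_\tau\CP$ through $\partial_\tau\CM$. The quotient $\CP/\CM$
is free, and zero at the faces of dimension $\ge d$. Start with $\delta$ and
iterate.
\end{Proof}

Let $G$ act on the degree $n$ part of a graded $A$-module by $\chi^n$. For a free
dual sheaf $\CM$ and $\BE \in \hat\CR(G)$, define a complex $\Phi_\CM(\BE)$ of
representations of $G$ by
\[
\Phi_\CM(\BE)^{-d} = \bigoplus_{\dim\tau = d} \Hom_A(\CM_\tau,\BE_\tau) .
\]
The differential from $\rho$ to a facet $\tau$ is $[\rho:\tau]$ times composition with
$\CM_\tau \to \CM_\rho$ and $\BE_\rho \to \BE_\tau$. Each term is a finite sum of twists
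of stalks by powers of $\chi$, and so is exact in $\BE$. Forming total complexes
gives an exact functor $\Phi_\CM$ on derived categories.

\begin{Prop}\label{2.5}
(a) For pure $\CP$ and a bounded complex $V$ of representations of $G_\tau$, the
functor $\Phi_\CP[-\dim\tau]$ takes $e_{\tau!}V \to Re_{\tau*}V$ to the restriction map
\[
\Hom_A(\CP_\tau,V) \longrightarrow \Hom_A(\CP^!_\tau,V) .
\]
(b) $\Phi_\CP$ is $t$-exact for the perverse $t$-structure on its source and the
ordinary one on its target.\\
(c) If $\Phi_\CP(\BE) = 0$ for all pure $\CP$, then $\BE = 0$.
\end{Prop}

\begin{Proof}
(a) The value on $e_{\tau!}V$ is clear. Let $V \to Q$ be an injective resolution.
An $A$-linear map from $\CP_\rho$ to $Q$ takes values in $Q^{\la\rho\ra}$. Hence
\[
\Phi_\CP(e_{\tau*}Q) = \Hom_A(K^\bullet_\tau,Q)[\dim\tau] .
\]
By \ref{2.1} and \ref{2.3}, both maps
$\Hom_A(K^\bullet_\tau,Q) \to \Hom_A(\CP^!_\tau,Q) \leftarrow \Hom_A(\CP^!_\tau,V)$ are
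quasi-isomorphisms.

(b) The modules $\CP_\tau$ and $\CP^!_\tau$ are free over $A_\tau$. Right $t$-exactness
therefore follows from (a) and the first filtration in \ref{2.2}, and left
$t$-exactness from (a) and the second.

(c) If $\rho$ is minimal with $\BE_\rho \ne 0$, then
$\Phi_{\CL^\rho}(\BE) \cong \BE_\rho[\dim\rho]$.
\end{Proof}

So $\varphi_\CP = H^0\Phi_\CP$ is an exact functor on perverse objects, and a
subobject is determined by its images under all the $\varphi_\CP$. Fix a resolution
as in \ref{2.4}, with the least possible number of indecomposable summands. For a
representation $V$ of $G$, define complexes $I^\bullet(V) \subset C^\bullet(V)$ in
degrees $0,\dots,c$ by
\[
C^q(V) = \Hom_A\bigl((\CP^{c-q})^!_0 , V\bigr) , \qquad
I^q(V) = \{ \phi \in C^q(V) \mid \phi \text{ extends to } \CP^{c-q}_0 \} .
\]
The subscript $0$ denotes the zero face, and extensions are $A$-linear.

\begin{Thm}\label{2.6}
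Let $\BE$ be perverse. In the derived category of representations of $G$, the stalk
$\BE_\sigma$ is naturally isomorphic to the complex
\[
\varphi_{\CP^c}(\BE) \to \varphi_{\CP^{c-1}}(\BE) \to \dots \to \varphi_{\CP^0}(\BE) ,
\]
placed in degrees $0,\dots,c$. For $Re_{0*}V$, this complex is $C^\bullet(V)$. For the
intermediate extension $e_{0!*}V$, it is $I^\bullet(V)$.
\end{Thm}

\begin{Proof}
At each face, \ref{2.4} is a bounded exact sequence of free modules, hence split.
We get an exact sequence of complexes
\[
0 \to \Phi_{\CP^c}(\BE) \to \dots \to \Phi_{\CP^0}(\BE) \to \Phi_\delta(\BE) \to 0 ,
\]
and $\Phi_\delta(\BE) = \BE_\sigma[c]$. By \ref{2.5}~(b), the natural maps
$\Phi_{\CP^k}(\BE) \leftarrow \tau_{\le0}\Phi_{\CP^k}(\BE) \to \varphi_{\CP^k}(\BE)$ are
quasi-isomorphisms. This proves the first claim. By \ref{2.5}, the objects
$e_{0!}V$ and $Re_{0*}V$ are perverse. The exact functor $\varphi_\CP$ takes the image
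of the first in the second to the image of the restriction map in \ref{2.5}~(a).
\end{Proof}

We end with a criterion that will be used in Section~4.

\begin{Lem}\label{2.7}
Let $\BE \in D^b(\CR(P_1))$ be perverse, and let $\BE'$ be a perverse subobject of
its restriction to $S$. Assume that $\varphi_\CP(\BE') \subset \varphi_\CP(\BE)$ is
stable under $P_1$ for all pure $\CP$. Then $\BE'$ is the restriction of a subobject
of $\BE$.
\end{Lem}

\begin{Proof}
The functor $\Ind_S^{P_1}$ is exact, because $P_1/S$ is affine. It preserves
triviality of the action of the normal subgroup $\la\tau\ra$. Applied to each stalk,
it therefore gives a right adjoint of the restriction functor
$D^b(\hat\CR(P_1)) \to D^b(\hat\CR(S))$. It commutes with twists by $\chi$, hence with
$\Phi_\CP$. By \ref{2.5}~(b) and (c), induction and restriction are $t$-exact.

Let $\BE''$ be the kernel of $\BE \to \Ind_S^{P_1}(\BE/\BE')$. Then
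$\varphi_\CP(\BE'')$ is the largest $P_1$-stable subspace of $\varphi_\CP(\BE')$, which
by assumption is the whole space. So $\BE''$ restricts to $\BE'$. In particular, its
cohomology is finite dimensional.
\end{Proof}

\section{Higher direct images and intermediate extensions}

We extend the canonical construction from the strata of $Y$ to $Y$ itself, and
show that the extension commutes with all operations (\ref{3.1}). Combined with
the two previous sections, this gives statements (A) and (B) of the
introduction (\ref{3.2}, \ref{3.3}).\\

Let $a_\tau : Y_\tau \into Y$ be the inclusion. Let $u_\tau$ be the inclusion of the
open set $Y^\tau = \bigcup_{\xi \le \tau} Y_\xi$, and let $\pi_\tau : Y^\tau \to Y_\tau$ be
the toric retraction. Its restriction to $Y_\xi$ is the morphism of Shimura
varieties induced by $P_1/\la\xi\ra \to P_1/\la\tau\ra$. For $\tau \le \rho$ and a
representation $V$ of $P_1/\la\rho\ra$, we thus have transitive identifications
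$\pi_\tau^*\mu(V) = \pi_\rho^*\mu(V)|_{Y^\tau}$. For $\BE \in \CR(P_1)$, define
$\mu_Y(\BE) \in \Sh(Y)$ as the coequalizer of
\[
\bigoplus_{\tau \le \rho} u_{\tau!}\pi_\tau^*\mu(\BE_\rho)
\;\rightrightarrows\;
\bigoplus_\tau u_{\tau!}\pi_\tau^*\mu(\BE_\tau) .
\]
One arrow is induced by $\BE_\rho \to \BE_\tau$, and the other by $Y^\tau \subset Y^\rho$.

The restriction of $\mu_Y(\BE)$ to $Y_\xi$ is
$\mu(\varinjlim_{\tau \ge \xi}\BE_\tau) = \mu(\BE_\xi)$. The generization maps of its
underlying sheaf are the structure maps of $\BE$. Hence $\mu_Y$ is exact. The
extension principle gives a functor $\mu_Y : D^b(\CR(P_1)) \to D_\FS(Y)$, and natural
isomorphisms
\[
a_\tau^*\mu_Y(\BE) \cong \mu(\BE_\tau) , \qquad
\mu_Y \circ e_{0!} \cong j_{1!} \circ \mu . \tag{$*$}
\]

\begin{Prop}\label{3.1}
$\mu_Y$ commutes with all operations.
\end{Prop}

\begin{Proof}
We apply \ref{1.3}. By $(*)$, the images of $u_!$ and $v_*$ are respected. For that
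of $u_*$, let $V \in \Rep_F P_1/\la\tau\ra$ and $\CF = \mu_Y(Re_{\tau*}V)$. We must show
that the adjunction map $\CF \to a_{\tau*}a_\tau^*\CF = a_{\tau*}\mu(V)$ is an
isomorphism.

Both sides are supported on the closure of $Y_\tau$. Let $y \in Y_\rho(\BC)$, with
$\rho \ge \tau$. Small standard neighbourhoods of $y$ meet $Y_\tau$ in an
Eilenberg--MacLane space for a lattice $L$ in $\la\rho\ra/\la\tau\ra$. On the stalks
at $y$, we thus get a morphism of $\delta$-functors in $V$,
\[
H^q(\la\rho\ra/\la\tau\ra,V) \longrightarrow H^q(L,V) .
\]
For $q=0$, it is the identity of $V^{\la\rho\ra} = V^L$. The two sides are computed by
the Koszul complexes for the operators $\log l$ and $l - 1$ respectively, where $l$
runs through a basis of $L$. These operators differ by commuting invertible
factors, so the two sides are isomorphic as functors. For $q>0$ they are
effaceable, by \ref{2.1} and because an injective is the union of its finite
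dimensional subrepresentations. Both $\delta$-functors are therefore universal, and
our morphism is an isomorphism.

It follows that $\mu_Y$ commutes with $v_*v^!$, and so respects costalks as well as
stalks. Hence it is $t$-exact for every $\bp$.
\end{Proof}

\begin{Thm}\label{3.2}
Let $\sigma$ be any cone, and $\Omega$ any operation. In both settings, there are
isomorphisms, natural in $V \in D^b(\Rep_F P)$,
\[
\Sp\,\Omega\, j_!\,\mu(V) \cong \mu_Y(\Omega\, e_{0!}\Res V) , \qquad
i^*\Omega\, j_!\,\mu(V) \cong \mu\bigl((\Omega\, e_{0!}\Res V)_\sigma\bigr) .
\]
In particular, $i^*j_* \circ \mu \cong \mu \circ R\Gamma(\la\sigma\ra,\,\cdot\,) \circ \Res$.
\end{Thm}

\begin{Proof}
By \ref{1.5}, \ref{1.6}, $(*)$ and \ref{3.1}, we have
\[
\Sp\,\Omega\, j_!\,\mu \cong \Omega\,\Sp\, j_!\,\mu
\cong \Omega\,\mu_Y\, e_{0!}\Res \cong \mu_Y\,\Omega\, e_{0!}\Res .
\]
Restrict to $Z$, and use \ref{1.5} and $(*)$ again. For $\Omega = j_*j^*$, the object
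$\Omega\, e_{0!}V$ is $Re_{0*}V$, whose stalk is given by \ref{2.1}.
\end{Proof}

For a face $\rho$, define the representation
\[
N_\rho V = \mathrm{Im}\Bigl( \Hom_A(\CL^\rho_0,V) \to \Hom_A\bigl((\CL^\rho)^!_0,V\bigr) \Bigr)
\]
of $P_1$. The modules $(\CL^\rho)^!_0 \subset \CL^\rho_0$ are free. They have the same
rank, since the quotient is torsion. So the map is given by a square matrix with
entries in $A$.

Let $g_k(\sigma/\rho)$ be the dimension of the local intersection cohomology in
degree $2k$ of the affine toric variety of $\sigma/\rho$ at its fixed point. These
are Stanley's toric $g$-numbers. The local intersection cohomology vanishes in odd
degrees, and is pure of weight $2k$ in degree $2k$ (see \cite{RW}~Lemmas~3.3, 3.4).

\begin{Thm}\label{3.3}
Let $\sigma$ be any cone, and $V \in \Rep_F P$.\\
(a) In both settings, $i^*j_{!*}\mu(V) \cong \mu((e_{0!*}V)_\sigma)$. The group
$\la\sigma\ra$ acts trivially on $H^qI^\bullet(V)$, and
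\[
\CH^q i^*j_{!*}\mu(V) \cong \mu\bigl(H^q I^\bullet(V)\bigr) ,
\]
naturally in $V$.\\
(b) The terms of $I^\bullet(V)$ are
\[
I^q(V) \cong \bigoplus_{\rho \le \sigma,\ \dim\rho + 2k = q}
\bigl( N_\rho V \otimes \chi^{-k} \bigr)^{\oplus g_k(\sigma/\rho)} .
\]
\end{Thm}

\begin{Proof}
Part (a) follows from \ref{3.2} and \ref{2.6}. For (b), write
$\CP^{c-q} = \bigoplus_\rho B^q_\rho \otimes \CL^\rho$ with graded vector spaces
$B^q_\rho$. We have to determine these spaces. They do not depend on $V$ or $F$, so we
work in the Hodge setting with $F = \BQ$.

Let $IC^\rho \in D^b(\CR(P_1))$ be the intermediate extension of $\BQ[-\dim\rho]$ from
the face $\rho$. By \ref{2.5}, the space $\varphi_{\CL^\xi}(IC^\rho)$ is the image of
\[
\Hom_A(\CL^\xi_\rho,\BQ) \longrightarrow \Hom_A\bigl((\CL^\xi)^!_\rho,\BQ\bigr) .
\]
This is $\BQ$ for $\xi = \rho$. Otherwise it is zero, because minimality gives
$(\CL^\xi)^!_\rho \subset \Fs\,\CL^\xi_\rho$. Hence $\varphi_{\CP^{c-q}}(IC^\rho)$ is the dual
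of $B^q_\rho$.

The differentials of this complex vanish. Otherwise, some component of the
differential of $\CP^\bullet$ between two shifts of $\CL^\rho$ would be an isomorphism
at $\rho$. By Nakayama's lemma and descending induction, it would be an isomorphism
at all faces. We could then split off a contractible summand of $\CP^\bullet$,
contrary to its choice.

By \ref{2.6}, the dual of $B^q_\rho$ is thus $H^q(IC^\rho_\sigma)$. By \ref{3.1}, its
image under $\mu$ is the local intersection cohomology of $\overline{Y_\rho}$ along
$Z$ in degree $q - \dim\rho$. Since $\mu(\chi^{-k})$ has weight $2k$, the space
$B^q_\rho$ vanishes unless $q - \dim\rho = 2k$ is even. In that case it is concentrated
in degree $k$, and has dimension $g_k(\sigma/\rho)$.
\end{Proof}

\begin{Ex}\label{3.4}\rm
(a) Let $\sigma$ be simplicial, with rays spanned by $N_1,\dots,N_c$. Then
$\CL^\rho_\tau = A_\tau$ for $\tau \le \rho$, and $(\CL^\rho)^!_0$ is the ideal generated by
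$\prod_{N_i \in \rho} N_i$. We have $\CP^{c-q} = \bigoplus_{\dim\rho = q}\CL^\rho$, and
$I^\bullet(V)$ is the complex
$V \to \bigoplus N_iV \to \bigoplus N_iN_jV \to \cdots$ of \cite{CKS} and \cite{KK}.

(b) Let $\sigma$ be the cone over a quadrilateral. Scale the generators of its rays so
that $N_1 + N_3 = N_2 + N_4 =: N$. The module
$\partial_0\CL^\sigma \subset \bigoplus A/N_iA$ is generated by $1$ and
$b = (0,0,N_2,N_1)$. A basis of the relations is given by $N_1N_2 \cdot 1 - Nb$ and
$N_3N_4b$. Hence
\[
N_\sigma V = \{ (N_1N_2v - Nv',\, N_3N_4v') \mid v,v' \in V \}
\subset (V \otimes \chi^{-2}) \oplus (V \otimes \chi^{-3}) .
\]
As $g_1(\sigma) = 1$, the complex $I^\bullet(V)$ has the shape
\[
V \to \bigoplus_i N_iV \to
(V \otimes \chi^{-1}) \oplus \bigoplus_{i \bmod 4} N_iN_{i+1}V \to N_\sigma V .
\]
\end{Ex}

\section{The weight filtration of the direct image}

Weight truncation is not an operation in the sense of \ref{1.2}. However, the
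weight filtration of $j_*\mu(V)$ has a topological description (\ref{4.2}), which we
can transport to the algebraic side (\ref{4.3}). The outcome is statement (C) of
the introduction (\ref{4.4}, \ref{4.5}).\\

Throughout, $W_\bullet V$ is the weight filtration of $V$ as a representation of
$P$. In the $\ell$-adic setting, weights refer to almost all closed fibres of an
integral model. We first check that no conjecture on mixedness has to be assumed.
This is a direct consequence of Lafforgue's theorem, and we claim no novelty for
it; compare the use of special points in \cite{KP}.

\begin{Lem}\label{4.1}
In the $\ell$-adic setting, $\mu(\Gr^W_w V)$ is pure of weight $w$.
\end{Lem}

\begin{Proof}
We may assume $V = \Gr^W_w V$. The sheaf $\mu(V)$ extends to a lisse sheaf on a
smooth model of $M$ (\cite{P2}~(4.9.1), \cite{W}~3.6). Special points are Zariski
dense (\cite{P1}~11.6, 11.7). Their tori satisfy $(+)$: they embed into the
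reductive quotient of $P$, and their images in the adjoint group are fixed by a
Cartan involution, hence compact over $\BR$. For such tori, the claim is a case of
\cite{P2}~(5.6.2).

After enlarging $E$ and inverting finitely many primes, each component of the model
therefore has geometrically connected fibres, and a section along which $\mu(V)$ is
pure of weight $w$. On a closed fibre, each irreducible constituent of
$\mu(V) \otimes \overline{\BQ}_\ell$ is the twist of a pure sheaf of weight zero by a
character of the Galois group of the finite field (\cite{D1}~1.3.4,
\cite{La}~Prop.~VII.7, \cite{D2}~\S\,1). The section shows that this character has
weight $w$.
\end{Proof}

As we shall see in the proof of \ref{4.4}, the boundary is \'etale locally the zero
set of one function. So $j$ is affine, and $j_!\mu(V)$ and $j_*\mu(V)$ are perverse.
They have weight filtrations in both settings. In the $\ell$-adic one, this follows
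from \ref{4.1}, since the existence of a weight filtration is preserved by perverse
direct images and by subquotients \cite{Mo}.

Suppose for the moment that the boundary is the zero set of a function $g$. Let
$\CK$ be the logarithmic sheaf on $\BG_m$ with stalk $F[s]/s^r$ and monodromy
$\exp(s)$, in which $s^k$ has weight $-2k$. For $\CV = \mu(V)$ and large $r$, put
\[
\Psi(\CV) = \coker\bigl( j_!(\CV \otimes g^*\CK) \to j_*(\CV \otimes g^*\CK) \bigr) .
\]
This is Beilinson's construction \cite{Be} of the perverse unipotent nearby cycles,
twisted by $(-1)$. It is exact in $\CV$. If $\CV$ is pure of weight $w$, then the
weight filtration of $\Psi(\CV)$ is the monodromy filtration of $s$, centered at
$w+1$. For Hodge modules this is part of their definition (\cite{Sa}~2.3), and for
$\ell$-adic sheaves it is Gabber's theorem (\cite{BB}~5.1). By exactness of $\Gr^W$,
it follows that for any $V$, the monodromy filtration $W^{\rm rel}$ of $s$ relative
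to $\Psi(W_\bullet\CV)$ exists (\cite{D1}~1.6.13), and that
$W_n\Psi(\CV) = W^{\rm rel}_{n-1}\Psi(\CV)$.

\begin{Lem}\label{4.2}
$W_n j_*\CV$ is the preimage, under $j_*W_n\CV \to \Psi(W_n\CV)/s$, of the image of
$W^{\rm rel}_{n-1}\Psi(W_n\CV)$.
\end{Lem}

\begin{Proof}
The functor $j_*$ is exact and does not lower weights, so
$W_nj_*\CV = W_nj_*W_n\CV$. The functor $j_!$ does not raise weights, so this object
contains the image of $j_!W_n\CV$. The quotient of $j_*W_n\CV$ by that image is
$\Psi(W_n\CV)/s$. Now use strictness of morphisms for weight filtrations.
\end{Proof}

Note that after applying $\rat$, this description involves only $g$ and the
filtered local system underlying $\CV$.

Fix $z \in Z(\BC)$. The fibre $Y_z$ is an affine toric variety, and the fundamental
group of its open orbit is a lattice $L$ in $S(\BQ)$. Through $L$, representations of
$S/\la\tau\ra$ define local systems on the orbits. The formula for $\mu_Y$ then defines
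a functor $\mu_z : D^b(\CR(S)) \to D^b_c(Y_z(\BC),F)$. By the extension principle,
$(\rat\mu_Y\BE)|_{Y_z} \cong \mu_z(\Res^{P_1}_S\BE)$.

By the local product structure, restriction from $Y$ to $Y_z$ commutes with all
operations. Because $\lambda$ contracts $Y_z$ to $z$, complexes on $Y_z$ that are
constructible for the orbits may be identified with their germs at $z$. The next
lemma is essentially contained in \cite{BrL}~\S\,4.

\begin{Lem}\label{4.3}
$\mu_z$ commutes with all operations and is fully faithful. If $\BE$ is perverse,
then every perverse subsheaf of $\mu_z(\BE)$ comes from a subobject of $\BE$.
\end{Lem}

\begin{Proof}
The first claim is proved as in \ref{3.1}. By \ref{2.2}, full faithfulness can be
checked on the groups $\Hom(e_{\tau!}V,Re_{\rho*}V'[q])$. On both sides they vanish for
$\tau \ne \rho$. For $\tau = \rho$, we are comparing the cohomology of $S/\la\tau\ra$ with
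that of a lattice, which was done in the proof of \ref{3.1}.

The perverse objects of $D^b(\CR(S))$ have finite length. The simple ones are the
$IC^\rho$, and their images are simple. A simple subsheaf of $\mu_z(\BE)$ is thus
isomorphic to some $\mu_z(IC^\rho)$, and by fullness it comes from a subobject of
$\BE$. Divide by it, and use induction on the length.
\end{Proof}

We now copy \ref{4.2} algebraically. Choose a rational linear form $m$ on $\Fs$ that
is positive on $\sigma - \{0\}$. Make $V[[s]]$ an $A$-module by letting $x \in \Fs$ act
as $x + m(x)s$. For pure $\CP$, put
\[
\Psi_\CP(V) = \coker\bigl( \Hom_A(\CP_0,V[[s]]) \to \Hom_A(\CP^!_0,V[[s]]) \bigr) .
\]
The product of generators of all rays of $\sigma$ annihilates $\CP_0/\CP^!_0$, and acts
invertibly on $V((s))$. So the displayed map is injective, and $\Psi_\CP(V)$ is finite
dimensional and exact in $V$.

Let $W^{\rm rel}$ be the monodromy filtration of $s$ on $\Psi_\CP(V)$ relative to
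$\Psi_\CP(W_\bullet V)$; its existence is part of the next theorem. Define
$J_n\Hom_A(\CP^!_0,V)$ as the preimage of the image of
$W^{\rm rel}_{n-1}\Psi_\CP(W_nV)$ under
\[
\Hom_A(\CP^!_0,W_nV) \longrightarrow \Psi_\CP(W_nV)/s .
\]
Taking $\CP = \CP^{c-q}$, we obtain subcomplexes $J_nC^\bullet(V)$ of $C^\bullet(V)$.

\begin{Thm}\label{4.4}
Let $\sigma$ be any cone, and $V \in \Rep_F P$. The filtrations $W^{\rm rel}$ exist.
The $J_nC^\bullet(V)$ form an increasing $P_1$-stable filtration, which does not depend
on $m$. In both settings, $i^*W_nj_*\mu(V)$ is the image under $\mu$ of an object of
$D^b(\Rep_F P_1/\la\sigma\ra)$ whose inflation to $P_1$ is $J_nC^\bullet(V)$. Moreover,
\begin{align*}
\CH^q i^* W_n j_*\mu(V) &\cong \mu\bigl(H^q J_nC^\bullet(V)\bigr) , \\
\CH^q i^* \Gr^W_n j_*\mu(V) &\cong \mu\bigl(H^q \Gr^J_nC^\bullet(V)\bigr) .
\end{align*}
\end{Thm}

\begin{Proof}
Put $\BE = Re_{0*}V$ and $\CF_n = \Sp W_nj_*\mu(V)$. Perverse subquotients of objects
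of $D_\FS(X)$ lie in $D_\FS(X)$. By \ref{1.5} and \ref{3.2}, the object $\CF_n$ is
therefore a perverse subobject of $\mu_Y(\BE)$. Choose an algebraic point $z$ in each
component of $Z(\BC)$. By \ref{4.3}, the restriction of $\rat\CF_n$ to $Y_z$ comes from
a subobject $\BE_{n,z}$ of $\Res^{P_1}_S\BE$. We claim that
\[
\varphi_\CP(\BE_{n,z}) = J_n\Hom_A(\CP^!_0,V) \tag{$**$}
\]
for all pure $\CP$.

Multiplying $m$ by a non-zero scalar only rescales $s$, and does not change $J_n$. We
may thus assume that $m$ is a character of $T$. Trivializing the torsor near $z$, we
get a monomial $e^m$ on $Y$, whose zero set is the boundary. Via $f$, its divisor is a
combination of the branches of the boundary of $X$ at $z$. These branches are defined
over the strict henselization of $X$ at $z$. The divisor becomes principal after
completion, so by faithful flatness it is principal over the strict henselization.
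On an \'etale neighbourhood of $z$, we therefore find a function $g$ defining the
boundary, such that $g \circ f$ is a unit times $e^m$ near $z$. The same then holds for
$g \circ \gamma$, with $\gamma$ as in \ref{1.4}. The unit has a logarithm near $z$, so
$(g \circ \gamma)^*\CK \cong (e^m)^*\CK$ as local systems of $F[s]$-modules.

Weight filtrations commute with \'etale pullback. Apply \ref{4.2} to $g$, pull back
by $\gamma$, and restrict to $Y_z$. By \ref{1.4} and the naturality of \ref{1.6}, the
subsheaf $\mu_z(\BE_{n,z})$ is given by the recipe of \ref{4.2} for the function $e^m$
and the local system of $V$, filtered by $W_\bullet V$. In particular, the relative
monodromy filtration in this recipe exists.

The tensor product of this local system with $(e^m)^*\CK$ belongs to the
representation $V[s]/s^r$ of $S$ on which $x$ acts as $x + m(x)s$, up to the sign of
$s$. By \ref{4.3}, the whole recipe takes place in the image of $\mu_z$, and we may
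apply $\varphi_\CP$ to it. By \ref{2.5}~(a), this turns $\Psi$ into $\Psi_\CP(V)$, for
large $r$. An exact functor preserves images, preimages, and the property of being a
relative monodromy filtration. So $W^{\rm rel}$ exists on $\Psi_\CP(V)$, and $(**)$
holds.

The left hand side of $(**)$ increases with $n$ and is independent of $m$. The right
hand side is independent of $z$, and hence so is $\BE_{n,z}$. Let $h \in P_1$ act on
$V[[s]]$ by $h(vs^k) = \chi(h)^k h(v)s^k$. Then $h$ conjugates each of the operators $s$
and $x + m(x)s$ into its multiple by $\chi(h)$. So $h$ acts on $\Psi_\CP(W_nV)$,
preserving the filtration induced by $W_\bullet V$. By uniqueness it preserves
$W^{\rm rel}$. Therefore $J_n$ is $P_1$-stable.

By \ref{2.7}, the object $\BE_{n,z}$ is the restriction of a subobject $\BE_n$ of $\BE$.
The subobjects $\mu_Y(\BE_n)$ and $\CF_n$ of $\mu_Y(\BE)$ agree on the chosen fibres.
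These meet every component of every stratum of $Y(\BC)$, so the two subobjects are
equal. Using \ref{1.5} and $(*)$, we get
\[
i^*W_nj_*\mu(V) \cong \mu\bigl((\BE_n)_\sigma\bigr) , \qquad
i^*\Gr^W_nj_*\mu(V) \cong \mu\bigl((\BE_n/\BE_{n-1})_\sigma\bigr) .
\]
These stalks are computed by \ref{2.6} and $(**)$.
\end{Proof}

Finally, let the stratum vary. For each stratum $i_Z : Z \into M(\FS)$, write $c_Z$ for
its codimension and $C^\bullet_Z(V)$ for the filtered complex just constructed. For the
open strata, this is $V$ itself, with $J = W$.

\begin{Cor}\label{4.5}
In both settings, there is an isomorphism on $M(\FS)$
\[
\Gr^W_n j_*\mu(V) \;\cong\; \bigoplus_Z \, (i_Z)_{!*}
\Bigl( \mu\bigl(H^{c_Z}\Gr^J_n C^\bullet_Z(V)\bigr)[-c_Z] \Bigr) .
\]
\end{Cor}

\begin{Proof}
A pure perverse object that is constructible for our strata is a direct sum of
intermediate extensions from the strata. For Hodge modules, this is the
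decomposition by strict support. For $\ell$-adic sheaves, it amounts to bijectivity
of the maps between the zeroth perverse cohomology of $v^!$ and of $v^*$, for closed
unions of strata $v$. This can be checked on closed fibres of a model, where it is
\cite{BBD}~5.3.11. Only the summand belonging to $Z$ contributes to
$\CH^{c_Z}i_Z^*$. It is therefore determined by \ref{4.4}.
\end{Proof}

\begin{Rem}\label{4.6}\rm
Let $V$ be pure of weight $w$. Then $J_n = 0$ for $n < w$. For $k \ge 0$, the image of
$W^{\rm rel}_{w+k-1}$ in $\Psi_\CP(V)/s$ is that of $\ker s^k$. Hence $\phi$ lies in
$J_{w+k}$ if and only if
\[
s^k\phi : \CP^!_0 \longrightarrow V[s]/s^{k+1}
\]
extends $A$-linearly to $\CP_0$. In particular, $J_wC^\bullet(V) = I^\bullet(V)$.

For trivial $V$ and the cone of \ref{3.4}~(b), the matrix defining $N_\sigma$ has
elementary divisors $s$ and $s^3$ over $F[[s]]$. The closed stratum thus carries one
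constituent of weight $1$ and one of weight $3$, in agreement with \cite{RW}.
\end{Rem}

\end{document}
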